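\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz,hyperref}
\newcommand{\df}{\partial}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\oin}{o_{\mathrm{in}}}
\newcommand{\oout}{o_{\mathrm{out}}}
\newcommand{\otip}{o_{\mathrm{tip}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xb}{\bar{\mathbf{x}}}
\newcommand{\word}[1]{\langle #1\rangle}
\newcommand{\dfn}[1]{\textbf{#1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Legendrian Contact Homology at All Energies]{Legendrian Contact Homology at All Energies in Seifert Fibered Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

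\begin{abstract}
Licata and Sabloff associated to a Legendrian knot in a contact Seifert fibered space a differential graded algebra in characteristic two, generated by the Reeb chords shorter than a regular fiber. We remove the bound on length. For every Legendrian link in every such space, we construct a combinatorial differential graded algebra over the integers that accounts for Reeb chords of all lengths, and we prove that its filtered stable tame isomorphism type is a Legendrian invariant. The lowest level of the filtration recovers the earlier algebra. The new invariant is strictly stronger: it distinguishes knots that have the same smooth type, the same classical invariants, and isomorphic low-energy algebras. More generally, no level of the filtration determines the next.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since Chekanov \cite{chv} made Legendrian contact homology \cite{egh} computable in the standard contact $\rr^3$, combinatorial versions of the invariant have been built in a growing list of contact $3$-manifolds. When the Reeb flow is periodic, a new difficulty appears: every Legendrian knot has infinitely many Reeb chords, and some of them come in continuous families. This paper treats all of these chords for links in \dfn{contact Seifert fibered spaces}, that is, closed contact $3$-manifolds whose Reeb orbits are the fibers of a Seifert fibration.

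For knots in circle bundles over surfaces, Sabloff \cite{s1bundles} defined a filtered differential graded algebra (DGA) over $\zz_2$ that includes chords of every length. In the presence of exceptional fibers, to our knowledge, only the \dfn{low-energy} algebra has been constructed combinatorially. It is generated by the finitely many chords shorter than a regular fiber, and it is due to Licata \cite{licata} for lens spaces and to Licata and Sabloff \cite{ls} in general, again in characteristic two. The classical invariants in this setting are computed in \cite{ls2}, and Datta and Shah \cite{ds} have recently used the low-energy algebra to find non-simple prime knots in lens spaces. Related theories with infinitely many chords include those of Ekholm and Ng \cite{en} in connected sums of copies of $S^1\times S^2$, of Eagles and Rong \cite{er} in thickened convex surfaces, and the analytic theory of Blakey, Chanda, Sun, and Woodward \cite{bcsw} in certain circle bundles over smooth symplectic manifolds.

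Our main result extends \cite[Theorem 1.1]{ls} from short chords to all chords, from characteristic two to the integers, and from knots to links.

\begin{thm}\label{thm:main}
Let $\Lambda$ be an oriented Legendrian link with $n$ components in a contact Seifert fibered space. There is a combinatorially defined DGA $(\alg(\Lambda),\df)$ over $\zz[t_1^{\pm1},\dots,t_n^{\pm1}]$, which is the union of finitely generated sub-DGAs
\[\alg_0(\Lambda)\subset\alg_1(\Lambda)\subset\alg_2(\Lambda)\subset\cdots,\]
where $\alg_k$ accounts for the Reeb chords shorter than $k+1$ regular fibers. The filtered stable tame isomorphism type of $\alg(\Lambda)$ is invariant under Legendrian isotopy. For a knot, the mod $2$ reduction of $\alg_0$ recovers the low-energy algebra of Licata and Sabloff.
\end{thm}

The long chords carry information that the short ones do not. Write $e(M)$ for the rational Euler number of $M$, and $\chi_{orb}(\Sigma)$ for the orbifold Euler characteristic of its base.

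\begin{thm}\label{thm:ex}
For each $k\geq1$ there is a constant $C_k$ with the following property. Let $M$ be a contact Seifert fibered space with $|e(M)|>C_k$; if $k\geq2$, assume also that $\chi_{orb}(\Sigma)=0$. Then $M$ contains null-homologous Legendrian knots $K$ and $K'$ such that:
\begin{enumerate}
\item $K$ and $K'$ are smoothly isotopic and have the same Thurston--Bennequin and rotation numbers;
\item $\alg_{k-1}(K)$ and $\alg_{k-1}(K')$ are isomorphic as DGAs, by a bijection of generators;
\item $\alg_k(K)$ and $\alg_k(K')$ are not stable tame isomorphic.
\end{enumerate}
\end{thm}

The case $k=1$ gives Legendrian non-simple knot types, over every base orbifold, with representatives that the invariant of \cite{ls} cannot tell apart.

Several ingredients come from earlier work. Generating series and Morse--Bott generators are used in \cite{s1bundles}. The terms involving the series $X$ and $Y$ below are modeled on the formulas for parallel copies of a knot in \cite{mishachev,nrssz}. The insertion of pairs of complementary chords is a form of the string topology correction of Cieliebak--Latschev \cite{cl} and Ng \cite{ng}, and the signs are in the style of \cite{ens}. The examples use a flype to shift gradings, as do those of \cite{chv,efm,traynor}. Our arguments are entirely combinatorial, and we do not claim an identification of $\alg$ with a count of holomorphic curves, or with the full algebra of \cite{s1bundles}.

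The most delicate step in \cite{ls} is invariance under the passage of a strand through an exceptional fiber. We do not analyze this move, or the triple point move, directly. Instead, we use the union of two nearby links to build one DGA that is a stabilization of the algebras of both. This adapts the continuation element of Floer theory; compare the two-copy link of \cite{ees} and the mapping cylinder algebras of \cite{pr}. Only linear terms of the differential need to be computed, and these involve two strands at a time, whatever the order of the exceptional fiber.

Sections~\ref{sec:geometry} and \ref{sec:links} set up the geometry and the polygons that we count. Section~\ref{sec:dga} defines the algebra, and Section~\ref{sec:ex} proves Theorem~\ref{thm:ex}. The proofs that $\df^2=0$ and that the algebra is invariant occupy Sections~\ref{sec:d2} and \ref{sec:invariance}.

\section{Contact Seifert Fibered Spaces}\label{sec:geometry}

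Our setting is that of \cite[Section 2]{ls}. The Reeb flow of $(M,\alpha)$ is an effective action of $\rr/2\pi\zz$, with quotient $\pi:M\to\Sigma$. The closed orbifold $\Sigma$ is oriented by the area form $\Omega$ that satisfies $\pi^*\Omega=d\alpha$, and its total area is $-2\pi e(M)>0$. A neighborhood of an exceptional fiber of order $a$ is the quotient of $D^2\times S^1$ by a free diagonal action of $\zz/a$.

A map from a surface to $\Sigma$ is an \dfn{orbifold immersion} if it lifts locally to orientation-preserving immersions into uniformizing charts. Over an exceptional point of order $a$, such a map is modeled on $\zeta\mapsto\zeta^a$. The pullback of $M$ by an orbifold immersion is an ordinary circle bundle, on which $\alpha$ is a connection form.

The grading requires an auxiliary choice on $\Sigma$, which we make once and for all. Put $\mu=-\chi_{orb}(\Sigma)/e(M)$, and fix an orbifold Riemannian metric with Gaussian curvature form $\kappa$. Since $\kappa$ and $\mu\Omega$ have the same integral, we may fix a $1$-form $\eta$ with
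\begin{equation}\label{eq:eta}
d\eta=\kappa-\mu\Omega .
\end{equation}
Areas are always measured with $\Omega$.

\section{Legendrian Links and Polygons}\label{sec:links}

\subsection{Lagrangian Diagrams}

Let $\Lambda\subset M$ be an oriented Legendrian link and let $\Gamma=\pi(\Lambda)$. A Reeb chord $x$ flows from $\bt(x)\in\Lambda$ to $\tp(x)\in\Lambda$ in time $\ell(x)$, its \dfn{length}. It is \dfn{short} if $0<\ell(x)<2\pi$.

We call $\Lambda$ \dfn{generic} if it misses the exceptional fibers and the only multiple points of $\Gamma$ are transverse double points, called \dfn{crossings}. Over each crossing lie two \dfn{complementary} short chords $x$ and $\bar x$, with $\ell(x)+\ell(\bar x)=2\pi$. We give each component of a generic link a base point away from the crossings. The base points and the points over crossings cut $\Lambda$ into \dfn{edges}.

The counterclockwise boundary of a quadrant $Q$ arrives at its crossing along one strand and departs along the other. The \dfn{label} of $Q$ is the short chord whose top is on the arriving strand. Opposite quadrants have the same label, and adjacent quadrants have complementary labels. In the notation of \cite{ls}, a quadrant with label $x$ is marked $x^-$ and $\bar x^+$.

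For a directed arc $\rho$ of $\Lambda$, set $o(\rho)=1$ if it follows the orientation of $\Lambda$, and $o(\rho)=-1$ otherwise. Let $\oin(Q)$ and $\oout(Q)$ be the values of $o$ on the arriving and departing sides of $Q$. Set $s(Q)=-1$ if both are negative, and $s(Q)=1$ otherwise. In oriented coordinates in which the strands are the positively directed axes, the values are as follows.
\[
\begin{array}{c|cccc}
 &\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\ \hline
\oin&-&+&+&-\\
\oout&+&+&-&-\\
s&+&+&+&-
\end{array}
\]
The \dfn{parity} of $x$ is defined by $(-1)^x=\oin(Q)\oout(Q)$, where $Q$ has label $x$. Complementary chords have opposite parities. The next lemma is read off from the table.

\begin{lem}\label{lem:signs}
Let $Q$ and $Q'$ be adjacent quadrants, and let $\rho$ be their common half-edge, directed away from the crossing.
\begin{enumerate}
\item $s(Q)\oin(Q)\,s(Q')\oin(Q')=-o(\rho)$.
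\item If $Q''$ is opposite to $Q$, and $\rho'$ is the half-edge between $Q'$ and $Q''$ directed away from the crossing, then $s(Q)o(\rho)=-s(Q'')o(\rho')$.
\item If $\rho$ is the departing side of $Q$, and $Q$ has label $x$, then $s(Q)s(Q')o(\rho)=(-1)^x$.
\end{enumerate}
\end{lem}

\subsection{Polygons}

\begin{defn}
A \dfn{polygon} is a map $u:(D^2,\partial D^2)\to(\Sigma,\Gamma)$ that is an orbifold immersion except at finitely many boundary points, its \dfn{corners}, near each of which it covers exactly one quadrant. There may be no corners. If the corners have labels $y_1,\dots,y_m$, the \dfn{weight} of $u$ is
\begin{equation}\label{eq:weight}
w(u)=\frac1{2\pi}\Bigl(\int u^*\Omega+\sum_i\ell(y_i)\Bigr).
\end{equation}
The \dfn{sign} $s(u)$ is the product of $s(Q)$ over the corners.
\end{defn}

The sides of a polygon lift to $\Lambda$. A \dfn{flat point} is a boundary point that maps to a crossing but is not a corner. A \dfn{marked polygon} $(u,z)$ is a polygon together with a boundary point $z$ that does not lift to a base point. Marked polygons are always counted up to reparametrizations that preserve the mark. We write $\oin(z)$ and $\oout(z)$ for the values of $o$ on the boundary just before and just after $z$.

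\begin{lem}\label{lem:finite}
The weight is a positive integer, and there are finitely many polygons of each weight.
\end{lem}

\begin{proof}
The Legendrian lifts of the sides, joined by the labels traversed backwards, form a loop in the trivial circle bundle $u^*M$. The integral of $\alpha$ over this loop is $-\sum\ell(y_i)$, and by Stokes' theorem it is congruent to $\int u^*\Omega$ modulo $2\pi$. This proves the first claim.

Triangulate $\Sigma$ so that $\Gamma$ lies in the $1$-skeleton and all crossings and exceptional points are vertices. A polygon is assembled from copies of the triangles. Its weight bounds its area, hence the number of copies, and there are finitely many ways to assemble them.
\end{proof}

\section{The Differential Graded Algebra}\label{sec:dga}

\subsection{The Algebra}

Let $\Lambda$ be generic, and let $R$ be the ring of integer Laurent polynomials in variables $t_K$, one for each component $K$.

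\begin{defn}
The algebra $\alg=\alg(\Lambda)$ is the free unital associative $R$-algebra on the following generators:
\begin{enumerate}
\item $x^{(j)}$, of length $\ell(x)+2\pi j$, for each short chord $x$ and each $j\geq0$;
\item $c_K^{(j)}$ and $d_K^{(j)}$, of length $2\pi j$, for each component $K$ and each $j\geq1$.
\end{enumerate}
The index $j$ is the \dfn{level}, and $\alg_k$ is generated by the generators of level at most $k$.
\end{defn}

The generator $x^{(j)}$ is the chord $x$ followed by $j$ turns around the fiber. The pair $c_K^{(j)},d_K^{(j)}$ stands for the circle of chords that start on $K$ and cover a fiber exactly $j$ times. We give $x^{(j)}$ the parity of $x$, and we declare $t_K$ and $c_K^{(j)}$ even and $d_K^{(j)}$ odd.

Let $T$ be an even central variable. In $\alg[[T]]$, put
\[
\x=\sum_{j\geq0}x^{(j)}T^j,\qquad X_K=t_K\Bigl(1+\sum_{j\geq1}c_K^{(j)}T^j\Bigr).
\]
The series $X_K$ is invertible. Each point $p\in\Lambda$ over a crossing is the top of exactly one short chord $x$, and we set
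\[J_p=-(-1)^x\,T\,\x\xb .\]
Finally, we attach a series $Y_E$ to each edge $E$. If $E$ leaves the base point of $K$, then $Y_E=\sum_{j\geq1}d_K^{(j)}T^j$. If $E'$ follows $E$ across a point $p$ over a crossing, then $Y_{E'}=Y_E+J_p$.

\subsection{The Grading}

Let $k_g$ be the geodesic curvature of $\Gamma$. A \dfn{potential} is a primitive $\theta$ of $k_g\,ds+\eta$ on the complement of the base points in $\Lambda$. Let $\psi(x)\in(0,\pi)$ be the exterior angle of a quadrant with label $x$. We define a real grading by
\begin{gather}
|x^{(j)}|=\frac1\pi\Bigl(\mu\ell(x)+\theta(\bt x)-\theta(\tp x)-\psi(x)\Bigr)+2\mu j,\label{eq:grading}\\
|c_K^{(j)}|=2\mu j,\qquad |d_K^{(j)}|=2\mu j-1,\qquad |t_K|=-\frac1\pi\oint_K(k_g\,ds+\eta).\notag
\end{gather}
For a knot, this does not depend on the potential. Setting $|T|=-2\mu$ makes all of our series homogeneous. Since $\psi(x)+\psi(\bar x)=\pi$, we have $|\x|+|\xb|=2\mu-1$, and therefore $|J_p|=|Y_E|=-1$. Signs are governed by the parity, which is separate from the real grading.

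\subsection{The Differential}

Given a marked polygon $(u,z)$, travel once around its boundary, starting from $z$. Write down $\mathbf y$ at each corner other than $z$, where $y$ is its label. Write down $X_K^{\pm1}$ on passing the base point of $K$ in the direction with $o=\pm1$. Let $\word{u,z}$ be the product of these series, in order, multiplied by $s(u)T^{w(u)}$. For a short chord $x$ and an edge $E$, define
\[
P_x=T^{-1}\sum_{z\text{ a corner with label }\bar x}\oin(z)\word{u,z},
\qquad
W_E=\sum_{z\text{ lifts to }p_E}\word{u,z}.
\]
Both sums run over marked polygons. The point $p_E$ is any interior point of $E$, and its choice does not matter. By Lemma~\ref{lem:finite}, these sums lie in $\alg[[T]]$.

\begin{defn}\label{defn:diff}
The \dfn{differential} is the $R$-linear map satisfying $\df(ab)=(\df a)b+(-1)^a a\,\df b$ whose values on generators are given, coefficient by coefficient, by
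\begin{align}
\df\x&=P_x+Y_E\,\x-(-1)^x\,\x\,Y_F,\label{eq:dx}\\
\df X_K&=Y_{E_1}X_K-X_KY_{E_0},\label{eq:dX}\\
\df Y_{E_0}&=W_{E_0}+Y_{E_0}^2.\label{eq:dY}
\end{align}
Here $E$ and $F$ are the arriving and departing edges of a quadrant with label $x$, while $E_1$ and $E_0$ are the edges that enter and leave the base point of $K$.
\end{defn}

The two quadrants with label $x$ give the same formula, by \eqref{eq:jumps} below. The right sides of \eqref{eq:dX} and \eqref{eq:dY} have no constant term, as required. The differential preserves each $\alg_k$, and on $\alg_k$ it involves only polygons of weight at most $k+1$. Comparing powers of $T$ with \eqref{eq:weight} gives the following.

\begin{lem}\label{lem:length}
In each term of the differential of a generator $a$, the lengths of the letters add up to at most $\ell(a)$. For a term that comes from a polygon, the difference is the area of the polygon.
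\end{lem}

\begin{thm}\label{thm:d2}
The map $\df$ is odd, has degree $-1$, and satisfies $\df^2=0$.
\end{thm}

We use the filtered form of Chekanov's equivalence relation. A \dfn{stabilization} adjoins pairs of generators $a,b$ of equal level with $\df a=b$ and $\df b=0$, finitely many at each level. An \dfn{elementary automorphism} multiplies one generator by a unit of $R$ and adds a polynomial in the others. A \dfn{filtered tame isomorphism} is an isomorphism of DGAs, preserving degree and parity, whose restriction to each $\alg_k$ is a composition of elementary automorphisms and a bijection onto the generators of level at most $k$. Two algebras are \dfn{filtered stable tame isomorphic} if they have stabilizations related in this way. Their $k$th subalgebras are then stable tame isomorphic for every $k$.

\begin{thm}\label{thm:invariance}
Let $\Lambda$ and $\Lambda'$ be Legendrian isotopic generic links, with any base points. For each potential on $\Lambda$, there is a potential on $\Lambda'$ for which $\alg(\Lambda)$ and $\alg(\Lambda')$ are filtered stable tame isomorphic.
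\end{thm}

\subsection{The Low-Energy Algebra}

Theorem~\ref{thm:main} follows from the two theorems above and the next proposition. The grading in \cite{ls} depends on a choice of curves forming a basis of $H_1(\Sigma)$. To compare gradings, add a closed form to $\eta$ so that $k_g\,ds+\eta$ has integral zero over each of these curves.

\begin{prop}\label{prop:low}
For a knot $K$, reducing $\alg_0(K)$ modulo $2$ and setting $t=1$ gives the algebra of \cite{ls} at $t=1$, with its grading modulo $|t|$.
\end{prop}

\begin{proof}
Since $Y_E$ has no constant term, $\df x^{(0)}$ counts polygons of weight one. By \eqref{eq:weight}, the defect that \cite{ls} assigns to a polygon with one positive corner is $1-w$. Hence the differentials agree.

In \cite{ls}, the degree of the preferred chord $a$ at a crossing is $2(r(S)+\mu n(S)-\frac14)$. Here $S$ is a $2$-chain bounded by a path in $K$ from $\tp(a)$ to $\bt(a)$ together with basis curves, and $r$ and $n$ are its rotation and defect. Apply the Gauss--Bonnet theorem and the definition of the defect region by region. The corner terms cancel except at $a$, leaving
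\[
2\pi r(S)=\int_S\kappa+\int_{\partial S}k_g\,ds+\frac\pi2-\psi(a),\qquad 2\pi n(S)=\ell(a)-\int_S\Omega .
\]
With \eqref{eq:eta}, this gives \eqref{eq:grading} modulo $|t|$. In both theories the complementary chord has degree $2\mu-1-|a|$.
\end{proof}

The version of their algebra over $\zz_2[\mathbb Q]$ is recovered by attaching to each term of the differential the rational power of $t$ that makes it homogeneous.

\section{Examples and Applications}\label{sec:ex}

\subsection{A knot with no short chords}

Suppose that $\Sigma$ has positive genus and that $\Gamma$ is the oriented boundary of an embedded disc containing one exceptional point, of order $a$. The low-energy algebra is just the ground ring. A planar surface cannot be a branched cover of the complement of the disc, so the only polygon is the $a$-fold branched cover of the disc. Its $a$ markings over a given point are equivalent. If its weight is $w$, then
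\[\df X=YX-XY,\qquad \df Y=T^wX^a+Y^2 .\]
Thus the order of the exceptional fiber first enters the differential at level $w$.

\subsection{Hooks}

We now prepare the proof of Theorem~\ref{thm:ex}. Give $\mathbb C\times\rr$ the coordinates $(\zeta,h)$ and the contact form $dh+\frac12\operatorname{Im}(\bar\zeta\,d\zeta)$. Orientation-preserving rigid motions of $\mathbb C$ lift to maps preserving this form, among them the half turn $\sigma(\zeta,h)=(-\zeta,h)$. The dilations $(\zeta,h)\mapsto(\lambda\zeta,\lambda^2h)$ preserve the contact structure.

By Moser's theorem, a round disc $D\subset\mathbb C$ of area less than $2\pi|e(M)|$ has an area-preserving embedding into the regular part of $\Sigma$. Connections on a disc with equal curvature are gauge equivalent, so this lifts to an embedding of $D\times\rr/2\pi\zz$ in $M$ that preserves the contact forms. Our knots will be images of closed Legendrian curves in $D\times\rr$.

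For such a knot, let $\varphi$ be the angle of the tangent to $\Gamma$, chosen continuously away from the base point. Define the integer $n_x$ by $h(\tp x)-h(\bt x)=\ell(x)+2\pi n_x$. By \eqref{eq:eta}, we have $\theta=\varphi+\mu h$ when $\varphi$ is measured in a suitable orthonormal frame over $D$. Hence
\begin{equation}\label{eq:planar}
|x^{(0)}|=\frac1\pi\bigl(\varphi(\bt x)-\varphi(\tp x)-\psi(x)\bigr)-2\mu n_x .
\end{equation}
The first term is an integer, so it is unchanged by deforming the metric and the frame, and we compute it with the Euclidean ones. Likewise, $|t|$ is $-2$ times the turning number of $\Gamma$.

The \dfn{cross} is the union of the four Legendrian rays in $\{h=0\}$ that leave the origin in the directions NE, NW, SW, and SE. A \dfn{hook} is a pair of disjoint Legendrian arcs that agree with the cross outside a compact set and project as in Figure~\ref{fig:hook}. The first arc enters from SW, makes a clockwise loop, and leaves to NW, turning by $-3\pi/2$. The second enters from NE and leaves to SE, turning by $\pi/2$. It divides the inside of the loop into a triangle and a bigon. At each corner of the bigon, we require the strand along which the boundary of the bigon departs to be the higher one.

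\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\draw[thick,->] (-2,-1.2) -- (-.8,0) .. controls (0,.8) and (1.4,1) .. (1.4,0)
 .. controls (1.4,-1) and (0,-.8) .. (-.8,0) -- (-2,1.2);
\draw[thick,->] (1.8,1.6) -- (1.2,1) .. controls (.8,.6) and (.4,.4) .. (.4,0)
 .. controls (.4,-.4) and (.8,-.6) .. (1.2,-1) -- (1.8,-1.6);
\node at (-.8,.35) {$q$};
\node at (.65,-.98) {$v_1$};
\node at (.65,.98) {$v_2$};
\end{tikzpicture}
\caption{The Lagrangian projection of a hook.}\label{fig:hook}
\end{figure}

Hooks exist with any prescribed areas for the triangle and the bigon. Indeed, the two signed height differences at the bigon add up to its area, so raising one arc suitably makes both positive. The four legs can then be bent sideways, far from the origin, so as to end at height zero.

For $n\geq0$, fix a hook $H_n$ whose bigon has area less than $2\pi$ and whose loop has area strictly between $2\pi n$ and $2\pi(n+1)$. After reducing $h$ modulo $2\pi$, it supports three polygons:
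\begin{equation}\label{eq:hook}
\begin{array}{l|ccc}
 &\text{loop}&\text{triangle}&\text{bigon}\\ \hline
\text{labels}&\bar q&\bar q,v_1,v_2&\bar v_1,\bar v_2\\
\text{weight}&n+1&n+1&2
\end{array}
\end{equation}
No other polygon lies inside the loop, since copies of the triangle and the bigon can be glued only along their common side. Each side of the bigon has a \dfn{midpoint} at which it heads due south. If the values of $\varphi$ at the two midpoints differ by $\pi\Delta$, then $\Delta$ is an even integer, and \eqref{eq:planar} gives
\begin{equation}\label{eq:hookdeg}
|q^{(0)}|=1-2\mu n,\qquad \{|v_1^{(0)}|,|v_2^{(0)}|\}=\{\Delta,-\Delta\}.
\end{equation}

As a smooth tangle, $H_0$ is a single crossing to the west of a vertical twist with two crossings, and $\sigma H_0$ consists of the same pieces in the opposite order. A flype therefore gives a compactly supported smooth isotopy from $H_0$ to $\sigma H_0$. We shrink $H_0$ by a dilation so that this isotopy is supported in $\{|\zeta|<1,\ |h|<\pi\}$.

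\subsection{Knots distinguished by long chords}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\emph{The construction.} Place small pieces of the cross at three sites, lying over $0$, $-1$, and $1$ and called $O$, $A$, and $B$. At $O$, use the cross itself. At $A$, use a copy moved by a rigid motion with a quarter turn, so that the two ends belonging to the first arc of a hook lie in the upper half plane. At $B$, use the image of this copy under $\sigma$. Each site has one incoming and one outgoing end in each half plane.

In $\{\operatorname{Im}\zeta>0\}$, choose disjoint Legendrian arcs $\beta_1,\beta_2,\beta_3$ with generic projection, joining outgoing to incoming upper ends from $O$ to $A$, from $A$ to $B$, and from $B$ to $O$. Add their images under $\sigma$. Replacing the three crosses by hooks then gives a single oriented knot. We put its base point on the SW leg at $O$.

Stabilizing $\beta_i$, and $\sigma\beta_i$ with it, changes its turning by $\pm2\pi$. Let $p_A$ and $p_B$ be the midpoints on the arcs with upper ends at $A$ and $B$. Their tangents point in opposite directions, so by stabilizing $\beta_2$ we arrange that $\varphi(p_B)=\varphi(p_A)-\pi$. By stabilizing $\beta_1$, we then arrange that the path from the NW leg of $O$ to its NE leg turns by exactly $\pi/2$.

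On the SW, NW, NE, and SE legs at $O$, the angle $\varphi$ now equals $\frac\pi4$, $-\frac{5\pi}4$, $-\frac{3\pi}4$, and $-\frac\pi4$. The turning number of the knot is zero, so $|t|=0$. Both midpoints at $O$ have $\varphi=-\pi/2$. By symmetry, the remaining midpoints at $A$ and $B$ have angles $\varphi(p_B)+\pi$ and $\varphi(p_A)+\pi$, respectively. Thus
\begin{equation}\label{eq:offsets}
\Delta_O=\Delta_A=0,\qquad \Delta_B=\pm2 .
\end{equation}

Before inserting the hooks, dilate the arcs and crosses by a large factor. We require that each site have room for any of $H_0,H_k,H_{k+1}$ and for the flype, and that after insertion every bounded region outside the three loops have area greater than $2\pi(k+1)$. We also choose the factor so that no height difference at a crossing lies in $2\pi\zz$. Insert
\[
(H_0,H_k,H_{k+1})\ \text{ to obtain }K,\qquad (H_0,H_{k+1},H_k)\ \text{ to obtain }K',
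\]
at the sites $(O,A,B)$. Let $D$ be a disc centered at $0$ that contains both diagrams, with outer region of area greater than $2\pi(k+1)$. Choose $C_k\geq4k$ so that $2\pi C_k$ exceeds the area of $D$. None of these choices depends on $M$. If $|e(M)|>C_k$, then $K$ and $K'$ become generic Legendrian knots in $M$. Their polygons of weight at most $k+1$ lie inside the loops, and so are listed in \eqref{eq:hook}.

\emph{Classical invariants.} Both knots are contractible in $D\times\rr/2\pi\zz$, and both have rotation number zero. Rotating $D$ is a Legendrian isotopy from $K'$ to $\sigma K'$, and $\sigma K'$ differs from $K$ only in having $\sigma H_0$ at $O$. The flype therefore gives a smooth isotopy between the knots. The contact framing is the blackboard framing, and the sum of the self-writhes of the two arcs is the same in $H_0$ and $\sigma H_0$. Hence the isotopy preserves the contact framing of the knot. This proves (1).

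\emph{Level $k-1$.} The two diagrams are isotopic in the plane, which matches their generators and their series $Y_E$. By \eqref{eq:hook}, it also matches their polygons of weight at most $k$. It therefore matches the differentials on $\alg_{k-1}$. By \eqref{eq:planar}, it preserves all degrees except possibly those of the chords $q,\bar q$ at $A$ and $B$, and it preserves these too if $\mu=0$. If $k=1$, these four chords are cycles in $\alg_0$ and occur in no differential. We may then exchange the pair at $A$ with the pair at $B$, which corrects the degrees by \eqref{eq:hookdeg}. This proves (2).

\emph{Level $k$.} A \dfn{graded augmentation} is a unital ring map $\epsilon:\alg_k\to\zz_2$ that vanishes on the image of $\df$ and on elements of nonzero degree. Its existence is invariant under stable tame isomorphism. At a hook $H_n$, modulo $2$ and modulo $T^{k+1}$, we have
\[P_q=T^n(1+\mathbf v_1\mathbf v_2),\]
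and every term of every other $P_x$ contains a letter $\bar q$ or $\bar v_i$. No polygon of weight at most $k+1$ passes the base point.

For $K$, send $t$ and the generators $v_i^{(0)}$ at $O$ and $A$ to $1$, and send all other generators to $0$. This respects the grading by \eqref{eq:hookdeg} and \eqref{eq:offsets}. Modulo $T^{k+1}$, it kills every $Y_E$ and every $P_x$, because the hook at $B$ has $n=k+1$. So it is a graded augmentation.

Suppose that $\epsilon$ is a graded augmentation for $K'$. Since $\chi_{orb}(\Sigma)\leq2$ and $|e(M)|>4k$, we have $2\mu j-1\neq0$ for $1\leq j\leq k$. Hence $\epsilon$ kills every $Y_E$ modulo $T^{k+1}$. At $B$ we now have $n=k$, so
\[0=\epsilon(\df q^{(k)})=1+\epsilon(v_1^{(0)})\,\epsilon(v_2^{(0)}).\]
This is impossible, since $v_1^{(0)}$ has degree $\pm2$ there. This proves (3).
\end{proof}

\section{Proof that $\df$ Is a Differential}\label{sec:d2}

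\subsection{Degree and parity}

The sign $o$ changes along the boundary of a polygon exactly at the corners with odd labels. Their number is therefore even, which shows that $\df$ is odd. For a polygon with labels $y_i$, the Gauss--Bonnet theorem and \eqref{eq:eta} give
\[\mu\int u^*\Omega+\int_{\partial u}(k_g\,ds+\eta)+\sum\psi(y_i)=2\pi .\]
By \eqref{eq:weight} and \eqref{eq:grading}, this says that the degrees of the $\mathbf y_i$ and of the letters $X_K^{\pm1}$ along the boundary add up to $2\mu w(u)-2$. Hence $|W_E|=-2$ and $|P_x|=2\mu-2-|\xb|=|\x|-1$, so $\df$ has degree $-1$.

\subsection{Differentiating a polygon}

Write $\df=\df_P+\df_Y$, where the derivation $\df_P$ consists of the terms $P_x$ and $W_{E_0}$ in Definition~\ref{defn:diff}, and $\df_Y$ consists of the rest. Let $\word{u,z}^J$ be the sum, over the flat points of $u$, of the expression $\word{u,z}$ with $J_p$ inserted at the position of the flat point, where $p\in\Lambda$ is its lift.

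\begin{lem}\label{lem:telescope}
Suppose that $z$ is not a flat point, and let $E_{\mathrm{out}}$ and $E_{\mathrm{in}}$ be the edges just after and just before $z$. Then
\[
\df_Y\word{u,z}=Y_{E_{\mathrm{out}}}\word{u,z}-\oin(z)\oout(z)\word{u,z}Y_{E_{\mathrm{in}}}+\oout(z)\word{u,z}^J .
\]
\end{lem}

\begin{proof}
Each letter $g$ of the word, including $X_K^{\pm1}$, satisfies $\df_Yg=Y_Eg-(-1)^ggY_F$, where $E$ and $F$ are the edges just before and just after it. Expand by the Leibniz rule. Apart from the first two terms above, we obtain one term for each boundary arc $\rho$ between consecutive letters, or between a letter and $z$. This term inserts the value of $Y$ at the end of $\rho$ minus its value at the start, which is $o(\rho)\sum J_p$, summed over the flat points of $\rho$. Its Leibniz sign is $\oout(z)o(\rho)$.
\end{proof}

For a point $p\in\Lambda$ over a crossing, let $S_p$ be the sum of $\word{u,z}$ over polygons marked at a flat point that lifts to $p$.

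\begin{lem}\label{lem:slit}
With sums taken over the marked polygons that define $W_E$ and $P_x$, respectively,
\begin{align*}
\df_PW_E&=-\sum\oout(z)\word{u,z}^J,\\
\df_P(TP_x)&=-(-1)^{\bar x}\sum\word{u,z}^J-TS_{\tp x}\,\x+T\x\,S_{\bt x}.
\end{align*}
\end{lem}

\begin{proof}
A \dfn{slit polygon} is defined like a polygon, except that at one boundary point, its \dfn{tip}, the map is modeled on $\zeta\mapsto\zeta^2$ on the upper half plane. The boundary thus doubles back along an edge. We define weight, sign, and $\word{u,z}$ as before. Let $\otip$ be the value of $o$ on the direction in which the tip moves when the slit is lengthened.

The terms of $\df_P\word{u,z}$ are indexed by \dfn{broken polygons}. Such an object consists of $(u,z)$, an unmarked corner of $u$ covering a quadrant $Q$ with some label $y$, and a polygon $v$ marked at a corner with label $\bar y$. The two corners cover adjacent quadrants. Gluing along a short initial piece of their common half-edge gives a slit polygon $u\#v$ of weight $w(u)+w(v)-1$, whose tip points toward the crossing. The Leibniz sign is $\oout(z)\oin(Q)$, so by Lemma~\ref{lem:signs}(1) the term is
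\[\oout(z)\,\otip\word{u\#v,z}.\]
The quantity $\otip\word{u\#v,z}$ is unchanged when the slit is lengthened or shortened along $\Lambda$, since moving the tip past a base point inserts or deletes $X_K^{\pm1}X_K^{\mp1}$.

Start with any marked slit polygon and lengthen the slit, going straight through crossings. The preimage of $\Gamma$ is a finite graph, so the tip eventually runs into the boundary, possibly into a side of the slit itself. It does so over a crossing and at a flat point, because no interior edge ends at a corner. The disc then falls into two polygons with complementary labels at their new corners. They form a broken polygon, in which $u$ is the piece containing the mark.

Now shorten the slit, gluing its sides together until the tip first reaches a corner or the mark. The two sides cannot arrive at the same boundary point, since the boundary doubles back only at the tip. The domain therefore remains a disc, and the process ends in exactly one of the following configurations.
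\begin{enumerate}
\item One side reaches a corner. We obtain a disc with one corner covering three quadrants, and a choice of one of the two half-edges that point into the disc there.
\item Both sides reach corners. We obtain a polygon with a chosen flat point.
\item The mark is not a corner, and the tip reaches it. We obtain a slit polygon with tip at $p_E$, and a choice of the side of the slit that carried the mark.
\end{enumerate}
In the first two cases, the mark may be a corner created by the slit. Each configuration determines the slit polygons from which it arose. So lengthening and shortening are inverse bijections between these configurations and broken polygons.

The configurations of type (1) cancel in pairs. The two choices of half-edge leave corners in opposite quadrants, so they give the same word, and their signs are opposite by Lemma~\ref{lem:signs}(2). In the formula for $\df_P(TP_x)$, the remaining factor $\oin(z)\oout(z)=(-1)^{\bar x}$ is the same for both. The configurations of type (3) also cancel in pairs, since changing sides reverses $\oout(z)$ and changes nothing else.

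Consider a configuration of type (2) whose flat point lifts to $p=\tp(y)$. The slit creates consecutive corners with labels $y$ and $\bar y$, and it raises the weight by one. By Lemma~\ref{lem:signs}(3), the product of $\otip$ and the signs of these corners is $(-1)^y$. If neither new corner is the mark, the effect is to insert $(-1)^yT\mathbf y\bar{\mathbf y}=-J_p$. This gives the terms $\word{u,z}^J$ in both formulas.

In the second formula, the mark may also be a new corner. If it is the second one, then $y=x$, and the total contribution is $(-1)^{\bar x}(-1)^xTS_{\tp x}\,\x$. If it is the first, then $y=\bar x$, and the total contribution is $T\x\,S_{\bt x}$.
\end{proof}

\subsection{Proof that $\df^2=0$}

Fix a short chord $x$. Let $E,E'$ be the half-edges at $\tp(x)$ and $F,F'$ those at $\bt(x)$. We name each quadrant by its arriving and departing sides, in that order, so that $EF$ and $E'F'$ have label $x$, while $FE'$ and $F'E$ have label $\bar x$. Let $\varepsilon$ be the value of $o$ on $F$, directed toward the crossing. The corresponding value for $E$ is $-(-1)^x\varepsilon$, and therefore
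\begin{equation}\label{eq:jumps}
Y_{E'}-Y_E=\varepsilon T\x\xb,\qquad Y_{F'}-Y_F=(-1)^x\varepsilon T\xb\x .
\end{equation}
Let $Z_Q$ be the sum of $\word{u,z}$ over polygons marked at a corner covering $Q$. By definition,
\begin{equation}\label{eq:PZ}
TP_x=\varepsilon(Z_{FE'}-Z_{F'E}),\qquad TP_{\bar x}=(-1)^x\varepsilon(Z_{E'F'}-Z_{EF}).
\end{equation}
A boundary that runs along a half-edge either goes straight through the crossing or has a corner there. Hence
\begin{equation}\label{eq:WZ}
\begin{aligned}
W_E&=S_{\tp x}+Z_{F'E}\,\xb+\x Z_{EF},\\
W_{E'}&=S_{\tp x}+Z_{FE'}\,\xb+\x Z_{E'F'},\\
W_F&=S_{\bt x}+Z_{EF}\,\x+\xb Z_{FE'}.
\end{aligned}
\end{equation}

We first claim that $\df Y_E=W_E+Y_E^2$ for every edge. Equations \eqref{eq:PZ} and \eqref{eq:WZ} give $\df_P(\varepsilon T\x\xb)=W_{E'}-W_E$. Using the quadrants $EF$ and $FE'$ in \eqref{eq:dx}, we also find
\[\df_Y(\varepsilon T\x\xb)=Y_E(Y_{E'}-Y_E)+(Y_{E'}-Y_E)Y_{E'}=Y_{E'}^2-Y_E^2 .\]
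So the claim propagates along each component from \eqref{eq:dY}.

Lemmas~\ref{lem:telescope} and \ref{lem:slit} give $\df W_E=Y_EW_E-W_EY_E$. Since $\df(Y_E^2)=W_EY_E-Y_EW_E$, it follows that $\df^2Y_E=0$. Next, $\df^2X_K=W_{E_1}X_K-X_KW_{E_0}$. This vanishes polygon by polygon, because moving the mark across the base point conjugates the word by $X_K$.

Finally, apply the same two lemmas to $TP_x$. The terms $\word{u,z}^J$ cancel, leaving
\begin{align*}
\df(TP_x)={}&\varepsilon\bigl(Y_{E'}Z_{FE'}+(-1)^xZ_{FE'}Y_F\bigr)-\varepsilon\bigl(Y_EZ_{F'E}+(-1)^xZ_{F'E}Y_{F'}\bigr)\\
&-TS_{\tp x}\,\x+T\x S_{\bt x}.
\end{align*}
Use \eqref{eq:jumps} to eliminate $Y_{E'}$ and $Y_{F'}$, and then use \eqref{eq:PZ} and \eqref{eq:WZ}. The result is
\[\df P_x=Y_EP_x+(-1)^xP_xY_F+\x W_F-W_E\x .\]
On the other hand, the claim and \eqref{eq:dx} give
\[\df\bigl(Y_E\x-(-1)^x\x Y_F\bigr)=W_E\x-\x W_F-Y_EP_x-(-1)^xP_xY_F .\]
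Adding the last two equations shows that $\df^2\x=0$. This proves Theorem~\ref{thm:d2}. \qed

\section{Proof of Invariance}\label{sec:invariance}

The proof of Theorem~\ref{thm:invariance} has four steps. We reduce to two nearby links, one lying just above the other. We then list the small polygons of their union, use the union to build an algebra $\mathcal B$, and show that $\mathcal B$ is a stabilization of the algebra of either link.

\subsection{Step 1: Reduction to nearby links}

At a short chord of an arbitrary Legendrian link, carry the bottom strand to the top by the Reeb flow, and project both strands to a small disc transverse to the flow. Call the link \dfn{moderate} if, at every short chord, the two resulting curves are transverse or have a quadratic tangency. The short chords of a moderate link are isolated. Their lengths cannot accumulate at $0$, nor, by taking complements, at $2\pi$. So there are finitely many of them.

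\begin{lem}\label{lem:moderate}
A Legendrian isotopy between generic links can be perturbed, with its ends fixed, so that it consists of moderate links.
\end{lem}

\begin{proof}
Nearby Legendrians are $1$-jets of functions, so their jets at distinct points can be perturbed independently. For chords with distinct endpoints, a tangency of higher order has codimension two, and a generic path avoids it. A short chord with equal endpoints lies on an exceptional fiber, and meeting such a fiber has codimension one. In this case the two curves differ by a nontrivial rotation of a uniformizing chart. They are transverse unless the rotation is by $\pi$. Their tangency is then quadratic unless the curve has an inflection at the center, which raises the codimension to two.
\end{proof}

Fix a moderate link $\Lambda_0$. Identify a neighborhood of it with a neighborhood of the zero section in $J^1\Lambda_0$, preserving the contact form. On each component, fix a closed arc that contains no endpoint of a short chord. Call a function on $\Lambda_0$ \dfn{simple} if it is positive and has exactly two critical points on each component, both nondegenerate and interior to the fixed arc.

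\begin{prop}\label{prop:pair}
There is a $C^\infty$ neighborhood $U$ of the zero function with the following property. Let $\Lambda_1$ and $\Lambda_2$ be the $1$-jets of $f_1,f_2\in U$, where $f_1-f_2$ is simple and $\Lambda_1\cup\Lambda_2$ is generic. Given a potential on either link, there is one on the other for which $\alg(\Lambda_1)$ and $\alg(\Lambda_2)$ are filtered stable tame isomorphic.
\end{prop}

This implies Theorem~\ref{thm:invariance}. Choose $f_2\in U$ with $-f_2$ simple. Since simplicity is an open condition, any two generic links sufficiently close to $\Lambda_0$, with any base points, can both be compared with one small perturbation of $\Lambda_2$. So every moderate link has a neighborhood in which all generic links have equivalent algebras. Finitely many such neighborhoods cover the isotopy of Lemma~\ref{lem:moderate}, and consecutive ones have a generic link in common. It remains to prove the proposition.

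\subsection{Step 2: Small polygons}

The set $\pi(\Lambda_0)$ is a finite graph. Let $N$ be a regular neighborhood of it that contains no exceptional points off the graph. Choose $\delta>0$ so that $10\delta$ is less than the area of each component of $\Sigma\setminus N$, and less than each gap in the set consisting of $0$, $2\pi$, and the lengths of the short chords of $\Lambda_0$.

For $U$ small, $\Lambda_1\cup\Lambda_2$ projects into $N$. Moreover, each of its short chords $x$ is close to a chord of $\Lambda_0$ with length in $[0,2\pi]$, and the two lengths differ by less than $\delta$. The length of this chord of $\Lambda_0$ is the \dfn{nominal length} of $x$. We say that $x$ has \dfn{type} $ij$ if its top is on $\Lambda_i$ and its bottom is on $\Lambda_j$.

The chords of nominal length $0$ are the critical points of $f_1-f_2$, and they have type $12$. Those of nominal length $2\pi$ are their complements. The two copies of each component of $\Lambda_0$ bound two thin bigons, which we call \dfn{lenses}. Each lens has one label of type $12$ and one of type $21$, and the two lenses occupy opposite quadrants at their corners. We can therefore name the two chords of nominal length $0$ on this component $\iota$ and $m$, so that both lenses have labels $\iota$ and $\bar m$.

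A polygon is \dfn{small} if it has weight one and area less than $2\delta$.

\begin{lem}\label{lem:small}
If $U$ is small enough, then the following hold.
\begin{enumerate}
\item The lenses are the only small bigons with a label of nominal length $0$.
\item Near a transverse short chord of $\Lambda_0$, there is one chord $x_{ij}$ of each type. No small bigon has a corner with label $\bar x_{12}$. Exactly two small triangles are marked at such a corner and have another label of the form $\iota$. Their unmarked labels are $x_{11},\iota$ and $\iota,x_{22}$.
\item Near a tangential short chord of $\Lambda_0$, there are either zero or two chords of each type $ij$. If there are two, they can be named $x_{ij}$ and $y_{ij}$ so that exactly one small bigon is marked at a corner with label $\bar x_{ij}$, and its other label is $y_{ij}$.
\end{enumerate}
\end{lem}

\begin{proof}
A polygon covers every component of $\Sigma\setminus N$ that it meets, so small polygons lie in $N$. We may assume that $N$ is connected. As an orbifold with nonempty boundary, it has a universal cover $\tilde N$ that is a surface whose interior is a plane. The preimage of $\pi(\Lambda_0)$ is a deformation retract of $\tilde N$, hence a tree. The universal cover of $\pi^{-1}(N)$ is $\tilde N\times\rr$, with vertical Reeb flow.

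Call the components of the preimage of $\Lambda_0$ in $\tilde N\times\rr$ \dfn{lines}. A line projects to the tree locally injectively, and therefore injectively. If lines $L$ and $L'$ are joined by a short chord, their projections meet in a connected set. This set contains no arc, since two Legendrian lifts of an arc are a constant vertical distance apart, which would give infinitely many short chords. So the projections meet in exactly one point.

Each line $L$ has nearby lifts $L_1$ of $\Lambda_1$ and $L_2$ of $\Lambda_2$. The covering group acts cocompactly, so the following statements hold for all lines at once when $U$ is small. The projections of $L_1$ and $L_2$ are embedded, and they bound a chain of lifted lenses. If $L$ and $L'$ are joined by a short chord, then the projections of $L_i$ and $L'_j$ meet only near that chord. They meet once in the transverse case, and zero or two times in the tangential case.

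Fix a lift of the chord at the marked corner. A small marked polygon then lifts uniquely to $\tilde N$. Weight one means that its sides lift to a closed loop in $\tilde N\times\rr$, when they are joined by the complement of the marked label and by the other labels. We use two standard facts about polygons in a plane. The winding number of the boundary about a point is the multiplicity of the polygon there, so it is nonnegative. Also, a simple closed curve bounds at most one polygon.

In (1), the sides lie on $L_1$ and $L_2$ for a single line $L$. The winding numbers in successive lenses alternate between $1$ and $-1$, so the bigon is a single lens.

In (2) and (3), let $L$ and $L'$ be the lines at the top and bottom of the chord of $\Lambda_0$. A small bigon with marked label $\bar x_{ij}$ has sides on $L_i$ and $L'_j$, and its corners are distinct intersection points of their projections. So there is none in the transverse case. In the tangential case, the only one is the thin bigon between the two intersection points.

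Finally, consider a triangle as in (2). Its sides lie on $L_1,L'_1,L'_2$ or on $L_1,L_2,L'_2$. In the first case, the projection of $L_1$ cuts exactly one lens between $L'_1$ and $L'_2$ into two triangles. The winding numbers again alternate, so our triangle is one of these two. Exactly one of them has the label $\iota$, and its labels in order are $\bar x_{12},x_{11},\iota$. The second case is the same, with $L'_2$ cutting a lens between $L_1$ and $L_2$.

All the polygons just described have area tending to zero as $U$ shrinks, and the lengths of their labels add up to nearly $2\pi$. So they are indeed small.
\end{proof}

\subsection{Step 3: Constructing $\mathcal B$}

Extend type and nominal length to all generators of $\alg(\Lambda_1\cup\Lambda_2)$. The nominal length of $x^{(j)}$ is that of $x$ plus $2\pi j$. The generators $c^{(j)}$ and $d^{(j)}$ of $\Lambda_i$ have type $ii$ and nominal length $2\pi j$. We suppress the component from the notation and use subscripts $1$ and $2$ for its two copies.

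Each word in the differential of a generator of type $ij$ has types of the form $ii_1,i_1i_2,\dots,i_nj$. The generators of type $21$ therefore generate a differential ideal, and we divide by it. In the quotient, the generators of types $11$ and $22$ have the same differentials as in $\alg(\Lambda_1)$ and $\alg(\Lambda_2)$. The differential of a generator of type $12$ is a sum of words $axb$, with $a\in\alg(\Lambda_1)$, $x$ a generator of type $12$, and $b\in\alg(\Lambda_2)$.

The corners of the lenses have odd labels, so the lenses have sign $1$. They arrive at the corner $\bar m$ along $\Lambda_2$ from opposite directions, and together their sides cover each copy of the component once. Their contribution to $P_m$ is thus
\begin{equation}\label{eq:lens}
\pm\bigl(X_1^{\,r}\,\boldsymbol\iota\,X_2^{\,r'}-X_1^{\,r-1}\,\boldsymbol\iota\,X_2^{\,r'+1}\bigr),
\end{equation}
where $r\in\{0,1\}$ and $r'\in\{-1,0\}$ depend on the base points. Lemmas~\ref{lem:length} and \ref{lem:small}(1) now give
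\begin{equation}\label{eq:unit}
\df\iota^{(0)}=0,\qquad \df m^{(0)}=\pm t_1^{r-1}t_2^{r'}(t_1-t_2)\,\iota^{(0)} .
\end{equation}
In particular, $|t_1|=|t_2|$, and we set $t_1=t_2$ for each component. Given the potential on one link, choose the potential on the other so that every $\iota^{(0)}$ has degree zero.

We would like to set $\iota^{(0)}=1$, but this generator is odd. So replace each generator $x$ of type $12$ by a generator $\hat x$ of the same degree and the opposite parity, and define
\[\widehat{axb}=(-1)^b\,a\hat xb,\qquad \df\hat x=\widehat{\df x}.\]
The Leibniz rule shows that the hat commutes with $\df$ on all words $axb$, so we still have $\df^2=0$. By \eqref{eq:unit}, the relations
\[\hat\iota^{(0)}=1,\qquad \hat m^{(0)}=0,\]
imposed for every component, generate a homogeneous differential ideal. Let $\mathcal B$ be the quotient. It is a free $R$-algebra on the remaining generators, and it contains $\alg(\Lambda_1)$ and $\alg(\Lambda_2)$ as sub-DGAs.

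\subsection{Step 4: Cancelling generators}

For a generator $a$ of $\mathcal B$, let $\df_0a$ be the part of $\df a$ that is linear in generators of the same nominal length as $a$. Every generator of $\mathcal B$ has length greater than $9\delta$. By Lemma~\ref{lem:length} and the choice of $\delta$, the difference $\df a-\df_0a$ involves only generators of smaller nominal length.

Suppose that $a$ comes from a crossing. Any polygon contributing to $\df_0a$ is small. Apart from its marked corner, it has at most one corner that contributes a generator of $\mathcal B$, and at most one that contributes $\hat\iota^{(0)}=1$. A letter $c^{(j)}$ or $d^{(j)}$ can occur in $\df_0a$ only if $a$ has nominal length $2\pi j$. So Lemma~\ref{lem:small} lists all the relevant polygons. The terms of \eqref{eq:dx} that contain $Y$ have at least two letters, unless one letter is $\hat\iota^{(0)}$. Writing $*$ for units of $R$, we obtain the following formulas.

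At a transverse chord of $\Lambda_0$, for $j\geq0$,
\begin{equation}\label{eq:c1}
\df_0\hat x_{12}^{(j)}=*\,x_{11}^{(j)}+*\,x_{22}^{(j)}.
\end{equation}
At a tangential chord, for $j\geq0$ and for each pair that is present,
\begin{equation}\label{eq:c2}
\begin{aligned}
\df_0x_{ii}^{(j)}&=*\,y_{ii}^{(j)},\\
\df_0\hat x_{12}^{(j)}&=*\,\hat y_{12}^{(j)}+(\text{generators of types }11\text{ and }22).
\end{aligned}
\end{equation}
For each component and $j\geq1$, equations \eqref{eq:dx} and \eqref{eq:lens} give
\begin{equation}\label{eq:c3}
\df_0\hat\iota^{(j)}=*\,d_1^{(j)}+*\,d_2^{(j)},\qquad \df_0\hat m^{(j)}=*\,\bigl(c_1^{(j)}-c_2^{(j)}\bigr).
\end{equation}

At each level, the generators of $\mathcal B$ outside $\alg(\Lambda_1)$ are partitioned into finitely many pairs $(a,b)$ of the forms
\[
(\hat x_{12},x_{22}),\qquad (x_{22},y_{22}),\quad(\hat x_{12},\hat y_{12}),\qquad(\hat\iota,d_2),\quad(\hat m,c_2),
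\]
coming from \eqref{eq:c1}, \eqref{eq:c2}, and \eqref{eq:c3}. Order the generators of $\mathcal B$ by nominal length. Among those of equal nominal length, list first the generators of $\alg(\Lambda_1)$ and the first members $a$ of pairs, then the second members $b$ of type $22$, and then those of type $12$. This order refines the order by level, and for every pair we have
\begin{equation}\label{eq:triangular}
\df a=*\,b+(\text{a polynomial in generators that precede }b).
\end{equation}

Stabilize $\alg(\Lambda_1)$ by adjoining generators $a',b'$ with $\df a'=b'$ for each pair, where $a'$ has the degree, parity, and level of $a$. Map this stabilization to $\mathcal B$ by the identity on $\alg(\Lambda_1)$ and by
\[a'\mapsto a,\qquad b'\mapsto\df a .\]
This is a map of DGAs, because $\alg(\Lambda_1)$ is a sub-DGA of $\mathcal B$ and $\df^2=0$. By \eqref{eq:triangular}, it is triangular with units on the diagonal, so it is a filtered tame isomorphism.

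Formulas \eqref{eq:c1}--\eqref{eq:c3} are symmetric in the types $11$ and $22$. The same argument therefore identifies $\mathcal B$ with a stabilization of $\alg(\Lambda_2)$. This proves Proposition~\ref{prop:pair}, and with it Theorems~\ref{thm:invariance} and \ref{thm:main}. \qed

\end{document}
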